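\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\ModR}{\hbox{{\rm Mod-}}R}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cont}{\mathfrak c}
\newcommand{\down}{{\downarrow}}
\newcommand{\ARO}{\mathrm{ARO}}
\newcommand{\ARM}{\mathrm{ARM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{On the shortage of $\lambda$-pure-injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove in ZFC that, for an uncountable regular cardinal $\lambda$, the category of right modules over a ring has enough $\lambda$-pure-injective objects if and only if the ring is right pure semisimple. This was known under the assumption that $0^\sharp$ does not exist. The tree modules used in the proof also show that the $\lambda$-pure global dimension of every ring is $0$ or $\infty$ once $\lambda>(2^{\aleph_0})^{+\omega}$. Finally, we apply this to transfinite Adams representability, and we determine the cardinals for which it holds in the stable homotopy category.\end{abstract}

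\maketitle

\section{Introduction}
\label{sec:intro}

Much of the theory of purity rests on two facts: every module is a pure quotient of a pure-projective module, and every module is a pure submodule of a pure-injective one. Replacing finitely presented modules by $<\lambda$-presented ones, where $\lambda$ is an uncountable regular cardinal, we obtain $\lambda$-purity. This is the notion used in accessible categories, \cite{AR}, and in well generated triangulated categories, \cite{N}. The first fact carries over with the same proof. The second one is proved by compactness or duality, and neither argument carries over.

The basic question is therefore whether $\ModR$ has \emph{enough $\lambda$-pure-injectives}, i.e., whether each module embeds $\lambda$-purely into a $\lambda$-pure-injective module. This is trivially so if $R$ is right pure semisimple. \v Saroch and Trlifaj gave a negative answer for $\lambda=\aleph_1$ and $R$ not right perfect, \cite{ST}. Cort\'es-Izurdiaga and \v Saroch then showed that only the trivial case occurs, provided that $0^\sharp$ does not exist, \cite{CS}. Their hypothesis excludes the very cardinals which could be expected to give a positive answer. Indeed, in the same paper, strongly compact cardinals are used to make all projective modules $\lambda$-pure-injective.

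On the projective side, resolutions exist and the question concerns their length. It comes from Rosick\'y's problem, \cite{Ro}, of whether the representability theorems of Adams, for objects and for morphisms, have analogues at arbitrarily large cardinals. Braun and G\"obel, \cite{BG}, proved that the $\lambda$-pure global dimension of $\Z$ exceeds one. Bazzoni and \v S\v tov\'\i\v cek, \cite{BS}, obtained this bound for a large family of rings, which solves the problem for morphisms in the negative. Muro and Ravent\'os, \cite{MR}, found rings for which representability of objects fails as well when $\aleph_2\leq\lambda<\aleph_\omega$. We know of no earlier example where it fails for all large $\lambda$.

Our main result, Theorem~\ref{t:main}, deals with both questions for all rings and with no set-theoretic hypothesis. If $R$ is not right pure semisimple, then $\ModR$ does not have enough $\lambda$-pure-injectives for any uncountable regular $\lambda$, and its $\lambda$-pure global dimension is infinite for all regular $\lambda>(2^{\aleph_0})^{+\omega}$.

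The method comes from \v Saroch's work on right almost split maps, \cite{S}, where a tree module is combined with Hunter's counting argument, \cite{H}; for trees of countable height, see also \cite{SlT} and \cite{AST}. To apply it to $\lambda$-purity directly, one would want a tree module whose pieces of size $<\lambda$ are pure-projective, and large cardinals obstruct this. We leave the tree as it is and enlarge the other argument of $\Ext$ instead. A single universal extension kills the pure extensions by all the small pieces, while it preserves the class which the counting argument detects. For the dimension, we use the same tree in a descent modelled on the arguments of Osofsky, \cite{O}, and Mitchell, \cite{M}. Its last step goes back to Chase, \cite{C}.

\smallskip

After the preliminaries, we describe the tree modules and carry out the descent in \S\ref{sec:tree}. The main theorem is proved in \S\ref{sec:main}. In \S\ref{sec:Adams}, we show that, for large $\lambda$, Adams representability for morphisms characterizes pure semisimplicity among compactly generated triangulated categories. We also settle both forms of Adams representability for spectra.

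\section{Preliminaries}
\label{sec:prelim}

We let $R$ be a ring with enough idempotents and $\ModR$ the category of unitary right $R$-modules. Products are taken in this category. Unless stated otherwise, $\lambda$ is an uncountable regular cardinal, and a module is called \emph{small} if it is $<\lambda$-presented. For $\lambda>|R|$, this means that it has cardinality $<\lambda$. We write $\cont=2^{\aleph_0}$; further, $\cont^{+n}$ is the $n$th successor of $\cont$, and $\cont^{+\omega}=\sup_n\cont^{+n}$.

A short exact sequence is \emph{$\lambda$-pure} if it stays exact under $\Hom_R(X,-)$ for all small $X$. The same adjective is used for its monomorphism, its epimorphism and its class in $\Ext^1_R$. The case $\lambda=\aleph_0$ is ordinary purity. A module is \emph{$\lambda$-pure-injective} (\emph{$\lambda$-pure-projective}) if it is injective (projective) relative to all $\lambda$-pure sequences. The $\lambda$-pure-projective modules are the direct summands of direct sums of small modules. Resolutions by them define the functors $\Pext^n_\lambda$ and the dimension $\pd_\lambda$. As usual, $\pd_\lambda M\geq n$ if and only if $\Pext^n_\lambda(M,-)\neq0$. The supremum of all $\pd_\lambda M$ is the \emph{$\lambda$-pure global dimension} of $R$.

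The ring $R$ is \emph{right pure semisimple} if all pure exact sequences in $\ModR$ split. Over any other ring, there is a module which is not pure-injective, and so not $\Sigma$-pure-injective. We use such a module through the following standard lemma. For a direct system $\mathcal P=(P_m,f_{km}:P_m\to P_k\mid m\leq k<\omega)$ and a module $N$, put
$$\varphi_m(N)=\{vf_{m0}\mid v\in\Hom_R(P_m,N)\}\subseteq\Hom_R(P_0,N).$$

\begin{lem}\label{l:system} Let $N$ be a module which is not $\Sigma$-pure-injective. Then there is a system $\mathcal P$ of finitely presented modules such that $\varphi_m(N)\neq\varphi_{m+1}(N)$ for all $m$. For such a system, no $f_{m0}$ factorizes through $f_{m+1,0}$, and $C=\varinjlim\mathcal P$ is not pure-projective.
\end{lem}

\begin{proof} By the chain condition characterizing $\Sigma$-pure-injectivity, \cite[\S3.5]{CB}, there are maps $u_m:P_0\to P'_m$ ($m\geq1$) between finitely presented modules such that the groups $\Hom_R(P'_m,N)u_m$ form a strictly descending chain of proper subgroups of $\Hom_R(P_0,N)$. Let $P_m$ be the pushout of $u_1,\dots,u_m$. Then $\varphi_m(N)$ is the intersection of the first $m$ groups, i.e., the $m$th one. The claim about $f_{m0}$ follows at once.

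Denote by $f_m:P_m\to C$ the colimit maps, and suppose that $\bigoplus_m P_m\to C$ has a section $s$. The image of $sf_0$ lies in a finite subsum, so there are $m$ and $h:C\to P_m$ with $f_mhf_0=f_0$. As $P_0$ is finitely presented, $f_{km}hf_0=f_{k0}$ for some $k\geq m$. Thus $f_{k0}$ factorizes through $f_0$, hence through $f_{k+1,0}$, a contradiction.
\end{proof}

By a \emph{$\lambda$-system} in a module $M$, we mean a set $I$ of small submodules with union $M$ such that any fewer than $\lambda$ members of $I$ lie in a common member. For $Y\in I$, put $\down Y=\{X\in I\mid X\subseteq Y\}$. For $J\subseteq I$ and $n\geq0$, let
$$K_n(J)=\bigoplus_{X_0\subseteq\dots\subseteq X_n\text{ in }J}X_0,$$
and write $x[X_0,\dots,X_n]$ for the element $x\in X_0$ in the indicated summand. With $K_n=K_n(I)$ and $K_{-1}=M$, we get a complex by setting
$$d(x[X_0,\dots,X_n])=\sum_{j\leq n}(-1)^jx[X_0,\dots,\widehat{X_j},\dots,X_n],\qquad d(x[X_0])=x.$$
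For $Y\in I$, define $c_Y(x[X_0,\dots,X_n])=(-1)^{n+1}x[X_0,\dots,X_n,Y]$ on $K_n(\down Y)$, and $c_Y(x)=x[Y]$ on $Y\subseteq K_{-1}$. Then $dc_Y+c_Yd$ is the identity on $K_n(\down Y)$.

Any map from a small module to $K_n$ lands in some $K_n(\down Y)$, and any map from a small module to $M$ lands in some $Y$. Hence $K$ is a $\lambda$-pure-projective resolution of $M$, and
\begin{equation}\label{e:lim}
\Pext^n_\lambda(M,N)\cong{\varprojlim_{X\in I}}^n\Hom_R(X,N).
\end{equation}
If $\pd_\lambda M\leq n$, then $d:K_n\to dK_n$ splits. This gives an endomorphism
\begin{equation}\label{e:split}
\sigma:K_n\to K_n\quad\text{with}\quad d\sigma=d\quad\text{and}\quad\sigma d=0.
\end{equation}
The next lemma moves a part of this information one degree down.

\begin{lem}\label{l:step} Let $J'\subseteq J\subseteq I$, and let $Y\in J$ satisfy $J'\subseteq\down Y$. Let $k\geq1$, and let $\tau$ be an endomorphism of $K_k(J)$ with $d\tau=d$. Then there is an endomorphism $\tau'$ of $K_{k-1}(J')$ such that $d\tau'=d$, and such that $\tau'dy=0$ whenever
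$$y\in K_k(J'),\qquad\tau y\in K_k(J')\qquad\text{and}\qquad\tau dc_Yy=0.$$
\end{lem}

\begin{proof} Let $\pi:K_k(J)\to K_k(J')$ be the projection, and put $\tau'=1-d\pi\tau c_Y$. Clearly, $d\tau'=d$. For $y$ as in the statement, $\tau c_Ydy=\tau y-\tau dc_Yy=\tau y$. So $\tau'dy=dy-d\tau y=0$.
\end{proof}

\section{Tree modules}
\label{sec:tree}

Fix a direct system $\mathcal P=(P_m,f_{km}\mid m\leq k<\omega)$ of finitely presented modules with direct limit $C$, and an infinite cardinal $\theta$. We recall the construction from \cite[\S3]{S} for the tree of finite sequences in $\theta$.

A \emph{node of level $m$} is a sequence $t\in{}^{m+1}\theta$; for such a node, put $P_t=P_m$. The elements of $T={}^\omega\theta$ are called \emph{branches}, and $\eta^m=\eta\restriction(m+1)$ is the node of level $m$ on the branch $\eta$. Let $\Pi=\prod_tP_t$ be the product over all nodes, with coordinate embeddings $\iota_t$. Define $\rho_{\eta,m}:P_m\to\Pi$ to have the component $f_{km}$ at $\eta^k$ for each $k\geq m$, and zero components elsewhere. Then
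\begin{equation}\label{e:tree}
\rho_{\eta,m}=\iota_{\eta^m}+\rho_{\eta,m+1}f_{m+1,m}.
\end{equation}
For $S\subseteq T$, let $L_S=\sum_{\eta\in S,\,m<\omega}\Img(\rho_{\eta,m})$. The \emph{tree module on $\theta$} is $L=L_T$. By \eqref{e:tree}, it contains $D=\bigoplus_tP_t$. The following properties are known, cf.\ \cite[\S3]{S}; we include the short proof.

\begin{lem}\label{l:tree} With the notation above, we have:
\begin{enumerate}
\item There is an exact sequence $0\to D\to L\overset{q}\to C^{(T)}\to0$.
\item If $S$ is countable, then $L_S$ is a countable direct sum of finitely presented modules.
\item The modules $L_S$ with $|S|<\lambda$ form a $\lambda$-system in $L$.
\end{enumerate}
\end{lem}

\begin{proof} (1). By \eqref{e:tree}, the maps $\rho_{\eta,m}$ induce an epimorphism $C^{(T)}\to L/D$. An element of its kernel is represented by finitely many $x_\eta\in P_m$ such that $\sum_\eta\rho_{\eta,m}(x_\eta)$ has finite support. Evaluating at $\eta^k$ for large $k$, we get $f_{km}(x_\eta)=0$. So the kernel is zero.

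(2). List $S$ without repetitions as $\eta_0,\eta_1,\dots$, and let $k_j$ be the least level at which the node of $\eta_j$ lies on no earlier branch. Consider the map
$$\bigoplus_j\bigoplus_{m\geq k_j}P_m\longrightarrow L_S$$
given by the $\rho_{\eta_j,m}$. It is onto by \eqref{e:tree} and induction on $j$. Its restrictions to the inner sums are injective, being unitriangular, and their images are supported on pairwise disjoint sets of nodes. Thus it is an isomorphism.

(3). Each $L_S$ is the directed union of the countably presented modules $L_{S'}$ with $S'\subseteq S$ finite. So it is small if $|S|<\lambda$. The rest follows from the regularity of $\lambda$.
\end{proof}

Let $g:L\to M$ be a homomorphism. We say that a submodule $X\subseteq M$ \emph{catches} a node $t$ of level $m$ if
$$g\iota_tf_{m0}\in\varphi_{m+1}(M)+\Hom_R(P_0,X).$$

\begin{prop}\label{p:descent} Let $1\leq n<\omega$ and $\lambda\geq\cont^{+n}$. Let $L$ be the tree module on $\lambda$, and $g:L\to M$ a homomorphism. Assume that $M$ has a $\lambda$-system $I$ each member of which catches fewer than $\lambda$ nodes. Then $\pd_\lambda M>n$.
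\end{prop}

\begin{proof} Suppose not, and fix $\sigma$ as in \eqref{e:split}. Put $\mu_0=\aleph_1$, and $\mu_k=\cont^{+k}$ for $k\geq1$. These regular cardinals strictly increase. For $k\geq1$, Hausdorff's formula gives $\kappa^{\aleph_0}<\mu_k$ whenever $\kappa<\mu_k$. In particular, $\mu=\mu_{n-1}$ satisfies $\mu^{\aleph_0}<\lambda$.

We are going to choose $X_\alpha\in I$ and $\xi_\alpha<\lambda$ for $\alpha<\mu$. For $\Gamma\subseteq\mu$, we use the following notation. Put $J_\Gamma=\bigcup_{\alpha\in\Gamma}\down X_\alpha$. Let $L^\Gamma=L_S$, where $S$ consists of all branches with values in $\{\xi_\alpha\mid\alpha\in\Gamma\}$. Finally, let $Q_k(\Gamma)$ be the submodule of $K_k(J_\Gamma)$ generated by the elements
$$g(z)[X_{\alpha_0},\dots,X_{\alpha_k}],\quad\text{where }\alpha_0\leq\dots\leq\alpha_k\text{ are in }\Gamma\text{ and }z\in L^{\Gamma\cap\alpha_0}.$$
Both $L^\Gamma$ and $Q_k(\Gamma)$ increase with $\Gamma$ and have at most $(|\Gamma|+2)^{\aleph_0}$ generators. If $\Gamma$ has no greatest element, then $Q_k(\Gamma)=\bigcup_{\alpha\in\Gamma}Q_k(\Gamma\cap\alpha)$. The choices are made recursively so that:
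\begin{enumerate}
\item[(a)] $X_\alpha$ contains $g(L^\alpha)$ and all $X_\beta$ with $\beta<\alpha$;
\item[(b)] $\sigma Q_n(\alpha)\subseteq K_n(\down X_\alpha)$;
\item[(c)] $X_\alpha$ catches no node whose last entry is $\xi_\alpha$.
\end{enumerate}
Here $\alpha$ is viewed as the set of smaller ordinals, and (a) ensures that the generators of $Q_k(\Gamma)$ make sense. The modules $L^\alpha$ and $Q_n(\alpha)$ depend only on earlier choices and have fewer than $\lambda$ generators, so (a) and (b) can be met. Then (c) can be met by the assumption on $I$.

\smallskip

We prove the following by downward induction on $k\leq n-1$.
\begin{enumerate}
\item[$(*_k)$] There are a set $\Gamma\subseteq\mu$ of order type $\mu_k$ and an endomorphism $\tau$ of $K_k(J_\Gamma)$ such that $d\tau=d$ and $\tau dQ_{k+1}(\Gamma)=0$.
\end{enumerate}
Since $\mu<\lambda$, some $Y\in I$ contains all the $X_\alpha$. By (b), $\sigma Q_n(\mu)\subseteq K_n(J_\mu)$. Lemma~\ref{l:step}, applied to $\sigma$ and $J_\mu\subseteq I$, gives $(*_{n-1})$ with $\Gamma=\mu$.

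Let $\Gamma,\tau$ witness $(*_k)$ for some $k\geq1$. For $\alpha\in\Gamma$, the module $Q_k(\Gamma\cap\alpha)$ has fewer than $\mu_k$ generators. Hence there is $\alpha'\in\Gamma$ above $\alpha$ with
$$\tau Q_k(\Gamma\cap\alpha)\subseteq K_k(\down X_{\alpha'}).$$
Choose $\Delta\subseteq\Gamma$ of order type $\mu_{k-1}$ in which each element $\alpha$ is immediately followed by $\alpha'$, and choose $\beta\in\Gamma$ above $\Delta$. For $Y=X_\beta$, we have
$$\tau Q_k(\Delta)\subseteq K_k(J_\Delta)\qquad\text{and}\qquad c_YQ_k(\Delta)\subseteq Q_{k+1}(\Gamma).$$
So Lemma~\ref{l:step}, applied to $\tau$ and $J_\Delta\subseteq J_\Gamma$, gives $(*_{k-1})$.

\smallskip

It remains to refute $(*_0)$. Let $\Gamma,\tau$ witness it. As $\Gamma$ has order type $\omega_1$, we have $L^\Gamma=\bigcup_{\alpha\in\Gamma}L^{\Gamma\cap\alpha}$. For $\alpha\in\Gamma$ and $z\in L^{\Gamma\cap\alpha}$, put $s(z)=\tau(g(z)[X_\alpha])$. This does not depend on $\alpha$ since $\tau dQ_1(\Gamma)=0$. We obtain a homomorphism
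$$s:L^\Gamma\to K_0(J_\Gamma)=\bigoplus_{X\in J_\Gamma}X\qquad\text{with}\qquad ds=g\restriction L^\Gamma.$$
Since the $P_m$ are finitely generated, we can recursively pick $\alpha_0<\alpha_1<\cdots$ in $\Gamma$ such that, for the branch $\eta=(\xi_{\alpha_0},\xi_{\alpha_1},\dots)$,
$$\Img(s\iota_{\eta^m})\subseteq K_0(\down X_{\alpha_{m+1}})\quad\text{for all }m<\omega.$$
Put $J=\bigcup_m\down X_{\alpha_m}$. The map $s\rho_{\eta,0}$ has only finitely many non-zero components. So there is $m$ such that $\pi s\rho_{\eta,0}=0$, where $\pi$ is the projection of $K_0(J_\Gamma)$ onto the summands indexed by $J\setminus\down X_{\alpha_m}$. We also have $\pi s\iota_{\eta^j}=0$ for $j<m$. By \eqref{e:tree},
$$\rho_{\eta,0}=\sum_{j\leq m}\iota_{\eta^j}f_{j0}+\rho_{\eta,m+1}f_{m+1,0}.$$
Applying $d\pi s$, we see that $d\pi s\iota_{\eta^m}f_{m0}\in\varphi_{m+1}(M)$. On the other hand, $s\iota_{\eta^m}$ maps into $K_0(J)$, so $d(1-\pi)s\iota_{\eta^m}f_{m0}$ maps into $X_{\alpha_m}$. The sum of these two maps is $g\iota_{\eta^m}f_{m0}$. Thus $X_{\alpha_m}$ catches $\eta^m$, contrary to (c).
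\end{proof}

\section{The main theorem}
\label{sec:main}

We need the counting argument of \cite[\S4]{S} in a form which tests a homomorphism $b$ between two coefficient modules. We write $b_*$ for the maps induced by $b$ on $\Ext^1_R$, and we keep the notation of \S\ref{sec:tree}.

\begin{lem}\label{l:count} Let $b:B\to E$ be a homomorphism, $\theta>|R|+|E|+\aleph_0$ a strong limit cardinal of cofinality $\omega$, and $L$ the tree module on $\theta$. If $b_*$ kills all pure classes in $\Ext^1_R(L,B)$, then it kills all pure classes in $\Ext^1_R(C,B)$.
\end{lem}

\begin{proof} We have $|D|\leq\theta$ and $|T|=\theta^{\aleph_0}=2^\theta$. In the exact sequence
$$\Hom_R(D,E)\longrightarrow\Ext^1_R(C^{(T)},E)\overset{q^*}\longrightarrow\Ext^1_R(L,E),$$
the first group, and hence the kernel of $q^*$, has at most $2^\theta$ elements.

Let $\varepsilon\in\Ext^1_R(C,B)$ be pure. For $U\subseteq T$, let $\varepsilon_U\in\Ext^1_R(C^{(T)},B)\cong\Ext^1_R(C,B)^T$ have the components $\varepsilon$ on $U$ and $0$ elsewhere. This class is pure, being a pushout of a direct sum of pure sequences. So is its pullback $q^*\varepsilon_U$, whence $q^*b_*\varepsilon_U=b_*q^*\varepsilon_U=0$. If $b_*\varepsilon\neq0$, the classes $b_*\varepsilon_U$ are $2^{2^\theta}$ distinct elements in the kernel of $q^*$, which is impossible.
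\end{proof}

\begin{thm}\label{t:inj} Assume that $R$ is not right pure semisimple. For every uncountable regular $\lambda$, there is a module $A$ which has no $\aleph_1$-pure embedding into a $\lambda$-pure-injective module.
\end{thm}

\begin{proof} Take $\mathcal P$ and $C$ from Lemma~\ref{l:system}. Since $C$ is not pure-projective, there are a module $B$ and a non-zero pure class $\varepsilon\in\Ext^1_R(C,B)$. Since $C$ is countably presented, $\Ext^1_R(C,-)$ takes $\aleph_1$-pure monomorphisms to injective maps.

Let $\mathcal N$ be a representative set of the small modules in which every countable subset lies in a pure-projective submodule. List all pairs $(N_j,\gamma_j)$ where $N_j\in\mathcal N$ and $\gamma_j\in\Ext^1_R(N_j,B)$ is pure. The class with components $\gamma_j$ is represented by a pure exact sequence
$$0\longrightarrow B\overset{a}\longrightarrow A\longrightarrow\bigoplus_jN_j\longrightarrow0,$$
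and $a_*\gamma_j=0$ for all $j$. A map from a countably presented module to $\bigoplus_jN_j$ factorizes through a pure-projective module, and so it lifts to $A$. Thus $a$ is $\aleph_1$-pure, and $a_*\varepsilon\neq0$.

Let $e:A\to E$ be any homomorphism with $E$ $\lambda$-pure-injective. We show that $e_*a_*\varepsilon=0$, so that $e$ is not an $\aleph_1$-pure monomorphism. Take $\theta$ and $L$ as in Lemma~\ref{l:count} for $b=ea$, and let $\gamma\in\Ext^1_R(L,B)$ be pure. By Lemma~\ref{l:tree}, each $L_S$ with $|S|<\lambda$ is isomorphic to a member of $\mathcal N$. Hence $a_*\gamma$ restricts to zero on each such $L_S$. Every map from a small module to $L$ lands in one of these submodules, so the class $a_*\gamma\in\Ext^1_R(L,A)$ is $\lambda$-pure. Therefore $e$ extends to the middle term of a sequence representing it, i.e., $e_*a_*\gamma=0$. Lemma~\ref{l:count} now yields $e_*a_*\varepsilon=0$.
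\end{proof}

We turn to the projective side. Part (2) of the next theorem is a higher-dimensional version of Chase's classical obstruction to decomposing large products into small summands.

\begin{thm}\label{t:dim} Let $N$ be a module which is not $\Sigma$-pure-injective, and let $\mathcal P$ be as in Lemma~\ref{l:system}. Let $1\leq n<\omega$ and $\lambda\geq\cont^{+n}$.
\begin{enumerate}
\item The tree module $L$ on $\lambda$ satisfies $\pd_\lambda L>n$.
\item If $\lambda>|R|$, then $\pd_\lambda N^\lambda>n$.
\end{enumerate}
\end{thm}

\begin{proof} In both cases, we verify the hypothesis of Proposition~\ref{p:descent}.

(1). Let $g$ be the identity of $L$, and $I$ the $\lambda$-system from Lemma~\ref{l:tree}(3). Suppose that $L_S$ catches a node $t$ of level $m$ which lies on no branch from $S$. Projecting to the coordinate $t$, we get $f_{m0}\in\varphi_{m+1}(P_m)$, contrary to Lemma~\ref{l:system}. So $L_S$ catches at most $|S|+\aleph_0$ nodes.

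(2). Index the factors of $M=N^\lambda$ by the nodes. Pick $v_m:P_m\to N$ with $v_mf_{m0}\notin\varphi_{m+1}(N)$, and let $g$ be the restriction to $L$ of the map $\Pi\to M$ which acts by $v_m$ at each node of level $m$. Let $I$ consist of all submodules of $M$ of cardinality $<\lambda$. As $t$ runs through the nodes of level $m$, the maps $g\iota_tf_{m0}$ are pairwise incongruent modulo $\varphi_{m+1}(M)$, as the coordinate projections show. So $X\in I$ catches at most $|\Hom_R(P_0,X)|<\lambda$ nodes of each level, and hence fewer than $\lambda$ nodes in total.
\end{proof}

Together, the two theorems give our main result.

\begin{thm}\label{t:main} The following conditions are equivalent for a ring $R$.
\begin{enumerate}
\item $R$ is right pure semisimple.
\item $\ModR$ has enough $\lambda$-pure-injectives for some uncountable regular $\lambda$.
\item The $\lambda$-pure global dimension of $R$ is finite for some regular $\lambda>\cont^{+\omega}$.
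\end{enumerate}
If they hold, all modules are $\lambda$-pure-injective and $\lambda$-pure-projective for every $\lambda$.
\end{thm}

\begin{proof} A $\lambda$-pure sequence is $\aleph_1$-pure, and in particular pure. So (1) implies that all $\lambda$-pure sequences split, which gives (2), (3) and the final claim. If (1) fails, then (2) fails by Theorem~\ref{t:inj}, and (3) fails by Theorem~\ref{t:dim}(1).
\end{proof}

A class of morphisms is \emph{cofibrantly generated} if it is the closure of a set under pushouts, transfinite compositions and retracts.

\begin{cor} If $R$ is not right pure semisimple, then the class of $\lambda$-pure monomorphisms is not cofibrantly generated for any uncountable regular $\lambda$.
\end{cor}

\begin{proof} Otherwise, the small object argument would provide enough $\lambda$-pure-injectives.
\end{proof}

\section{Transfinite Adams representability}
\label{sec:Adams}

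Let $\T$ be a compactly generated triangulated category, and $\T^{\aleph_0}$ its subcategory of compact objects. For $\lambda$ uncountable, $\T^\lambda$ denotes the least triangulated subcategory which contains $\T^{\aleph_0}$ and is closed under coproducts of fewer than $\lambda$ objects. It is essentially small and closed under direct summands. Moreover, a morphism from one of its objects to a coproduct factorizes through a subcoproduct with fewer than $\lambda$ terms; see \cite[Chapters 3 and 4]{N}. For $V\in\T$, let $h_V$ be the restriction of $\T(-,V)$ to $\T^\lambda$. Following \cite{MR}, we consider two statements.

\smallskip

\noindent$\ARO_\lambda$: every cohomological functor on $\T^\lambda$ which takes coproducts of fewer than $\lambda$ objects to products is isomorphic to some $h_V$.

\noindent$\ARM_\lambda$: every natural transformation $h_V\to h_Z$ is induced by a morphism $V\to Z$.

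\smallskip

The additive functors $(\T^{\aleph_0})^{\mathrm{op}}\to\mathrm{Ab}$ are the modules over a ring $R_\T$ with enough idempotents, built from a skeleton of $\T^{\aleph_0}$. The restricted Yoneda functor $y$ from $\T$ to these modules preserves products and coproducts. By \cite[\S1]{K}, each $yV$ is absolutely pure, and $V$ is pure-injective if and only if $yV$ is injective. The category $\T$ is \emph{pure semisimple} if all its objects are pure-injective. In this case, each object is a direct summand of a coproduct of compact objects.

\begin{thm}\label{t:ARM} Let $\lambda>\cont+|R_\T|$ be regular. Then $\T$ satisfies $\ARM_\lambda$ if and only if it is pure semisimple.
\end{thm}

\begin{proof} If $V$ is a coproduct of compact objects, the values of a transformation $h_V\to h_Z$ at the coproduct injections define a morphism $V\to Z$. It induces the transformation, by the factorization property recalled above. Passing to direct summands, we get the if part.

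Assume $\ARM_\lambda$. We claim that $\pd_\lambda yV\leq1$ for all $V\in\T$. The first step is the usual argument, cf.\ \cite{B}. Choose a triangle $V_1\to F_0\overset{p}\to V\to\Sigma V_1$, where $F_0$ is a coproduct of objects of $\T^\lambda$ and $h_p$ is onto. Choose $F_1\to V_1$ in the same way, and complete the composite $F_1\to F_0$ to a triangle $F_1\to F_0\overset{j}\to Z\to\Sigma F_1$. Then $p=rj$ for some $r:Z\to V$. Since $h_V$ is the cokernel of $h_{F_1}\to h_{F_0}$, $\ARM_\lambda$ provides $s:V\to Z$ with $h_sh_p=h_j$. This gives $sp=j$, by the form of $F_0$. Also $h_{rs}$ is the identity, so $rs$ is invertible and $s$ is a split monomorphism. Comparing the fibres of $p$ and $j=sp$, we see that $V_1$ is a direct summand of $F_1$.

For $G\in\T^\lambda$, the module $yG$ has cardinality $<\lambda$. Hence the first two terms of the exact sequence
$$0\longrightarrow yV_1\longrightarrow yF_0\longrightarrow yV\longrightarrow0$$
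are $\lambda$-pure-projective. To see that the sequence is $\lambda$-pure, let $U\subseteq yV$ be small. Choose $G_0\to V$ with $G_0\in\T^\lambda$ such that the image of $yG_0$ contains $U$. Given $G_m\to V$, take the coproduct of all morphisms from the skeleton of $\T^{\aleph_0}$ to $G_m$ which vanish in $V$. Let $G_{m+1}\in\T^\lambda$ be its cone, and extend $G_m\to V$ to $G_{m+1}$. The homotopy colimit $G$ belongs to $\T^\lambda$, and it has a morphism to $V$ such that $yG=\varinjlim yG_m\to yV$ is injective with image containing $U$. This morphism lifts along $p$, so the inclusion of $U$ lifts to $yF_0$. The claim is proved.

If $\T$ is not pure semisimple, some $N=yV$ is absolutely pure but not injective, and hence not pure-injective. Theorem~\ref{t:dim}(2) gives $\pd_\lambda y(V^\lambda)=\pd_\lambda N^\lambda>1$, contradicting the claim.
\end{proof}

For objects, we use an argument which originates in \cite{CKN} for $\lambda=\aleph_0$. For derived categories, the following lemma is contained in \cite{MR}. We give a proof which covers spectra as well.

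\begin{lem}\label{l:obstr} Let either $R$ be a right hereditary unital ring and $\T=\mathbf D(R)$, or let $R=\Z[1/2]$ and $\T$ be the stable homotopy category. Let $M$ be an $R$-module with a $\lambda$-system $I$.
\begin{enumerate}
\item If $\pd_\lambda M\geq2$, then $\ARM_\lambda$ fails in $\T$.
\item If $\pd_\lambda M\geq3$, then $\ARO_\lambda$ fails in $\T$.
\end{enumerate}
\end{lem}

\begin{proof} For a module $X$, let $\Phi X\in\T$ be the stalk complex, or the Moore spectrum, of $X$. In $\mathbf D(R)$, we write $\pi_*$ for homology. For each $Z\in\T$, every homomorphism $X\to\pi_0Z$ is induced by a morphism $\Phi X\to Z$, which is unique if $\pi_1Z=0$. We have $\pi_1\Phi X=0$; for spectra, this group is $X/2X$. So $\Phi$ is a fully faithful functor. It takes small modules into $\T^\lambda$, and $\pi_*\Phi$ commutes with direct limits (for spectra, by the universal coefficient sequence). It follows that
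$$h_{\Phi M}=\varinjlim_{X\in I}h_{\Phi X}.$$
Indeed, both sides are cohomological, take coproducts of fewer than $\lambda$ objects to products, and agree on the shifts of the compact generator.

For a module $N$, let $V$ be the suspension of its stalk complex, or of its Eilenberg--Mac Lane spectrum. Then $\pi_0V=0$, and $\T(\Phi X,V)\cong\Ext^1_R(X,N)$ naturally in $X$. The functors $h_{\Phi X}$ with $X\in I$ are projective in the category of all additive contravariant functors on $\T^\lambda$. In this category, we therefore have
$$\Ext^i(h_{\Phi M},h_V)\cong{\varprojlim_{X\in I}}^i\Ext^1_R(X,N)\qquad(i\geq0).$$
An injective resolution $0\to N\to E^0\to E^1\to0$ gives an exact sequence of inverse systems
$$0\to\Hom_R(X,N)\to\Hom_R(X,E^0)\to\Hom_R(X,E^1)\to\Ext^1_R(X,N)\to0.$$
By \eqref{e:lim}, the two middle systems have no higher limits, and dimension shifting yields
\begin{align*}
\Pext^2_\lambda(M,N)&\cong\operatorname{Coker}\bigl(\T(\Phi M,V)\to\Hom(h_{\Phi M},h_V)\bigr),\\
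\Pext^3_\lambda(M,N)&\cong\Ext^1(h_{\Phi M},h_V).
\end{align*}
The first formula proves (1).

For (2), the second formula provides $N$ and a non-split extension
$$0\longrightarrow h_V\longrightarrow H\overset{\psi}\longrightarrow h_{\Phi M}\longrightarrow0.$$
The functor $H$ inherits from the outer terms both properties required in $\ARO_\lambda$. Suppose that $H=h_Z$. Then $\psi$ induces an isomorphism $\pi_0Z\to M$, whose inverse is induced by some $f:\Phi M\to Z$. The endomorphism $\psi h_f$ of $h_{\Phi M}$ is the identity on $\pi_0$. For $X\in I$, it thus fixes the canonical morphism $\Phi X\to\Phi M$, since such morphisms are determined by their effect on $\pi_0$. These morphisms generate $h_{\Phi M}$. Hence $\psi h_f$ is the identity and the extension splits, a contradiction.
\end{proof}

Theorem~\ref{t:dim}(1) with $n=2$ now answers Rosick\'y's problem for objects.

\begin{cor} Let $R$ be a right hereditary unital ring which is not right pure semisimple. Then $\ARO_\lambda$ fails in $\mathbf D(R)$ for every regular $\lambda\geq\cont^{++}$.
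\end{cor}

The same bound follows for spectra. To reach the remaining cardinals, we use two particular abelian groups in place of the tree module. The first of them already underlies the lower bound in \cite{BS}; for $\lambda<\aleph_\omega$, compare also \cite{MR}. We need Mitchell's theorem, \cite{M}: if $k$ is a field and $I$ is a directed set of cofinality at least $\aleph_n$, then the constant system $k$ has projective dimension $>n$ among inverse systems of $k$-vector spaces over $I$.

\begin{lem}\label{l:groups} Let $1\leq n<\omega$. Assume that $\lambda\geq\aleph_n$, or that $\lambda=\aleph_1$ and $\cont\geq\aleph_n$. Then there is a $\Z[1/2]$-module $M$ with $\pd_\lambda M>n$.
\end{lem}

\begin{proof} We first find a module $M$ with a $\lambda$-system $I$ of cofinality at least $\aleph_n$, and an element $x\in\bigcap I$ of order $3$ or $\infty$, such that
\begin{equation}\label{e:rigid}
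\text{if $X,Y\in I$ and $X\not\subseteq Y$, then every homomorphism $X\to Y$ kills $x$.}
\end{equation}

Let $\lambda\geq\aleph_n$. For an ordinal $\alpha$, Walker's group $W_\alpha$ is generated by the finite strictly decreasing sequences in $\alpha$, including the empty sequence $x$. The relations are $3x=0$ and $3(\alpha_1,\dots,\alpha_m)=(\alpha_1,\dots,\alpha_{m-1})$. These groups form an increasing chain, and $3^\alpha W_\alpha=\langle x\rangle$ has order $3$, \cite{W}. In particular, $3^\alpha W_\beta=0$ for $\beta<\alpha$. So we can take $M=W_\lambda$ and $I=\{W_\alpha\mid\alpha<\lambda\}$.

In the other case, choose algebraically independent $3$-adic integers $w_\xi$, $\xi<\omega_n$. For each non-empty countable $S\subseteq\omega_n$, let $X_S$ be the intersection of $\Z_3$ with the rational span of $1$ and the $w_\xi$, $\xi\in S$. Let $I$ consist of these groups, let $M$ be their union, and put $x=1$. As $X_S/\Z$ is $3$-divisible, any homomorphism $X_S\to X_{S'}$ is the multiplication by the image $c$ of $1$. If $\xi\in S\setminus S'$, then $c,cw_\xi\in X_{S'}$ forces $c=0$. This proves \eqref{e:rigid}.

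\smallskip

Let $k=\mathbb F_3$ in the first case and $k=\mathbb Q$ in the second. Choose an additive map $\chi$ to $k$ with $\chi(x)=1$, defined on the socle of $M$ in the first case and on $M$ in the second. Let $\bar K_j$ be the $k$-vector space with basis the chains $[X_0,\dots,X_j]$ in $I$. Regard it as the inverse system whose value at $X$ is spanned by the chains with $X\subseteq X_0$. With the usual differential, $\bar K$ is the standard projective resolution of the constant system $k$.

Suppose that $\pd_\lambda M\leq n$, and take $\sigma$ as in \eqref{e:split}. Define a linear map on $\bar K_n$ by
$$\bar\sigma[X_0,\dots,X_n]=\chi\sigma(x[X_0,\dots,X_n]),$$
where $\chi$ is applied to the coefficients. Then $d\bar\sigma=d$ and $\bar\sigma d=0$. By \eqref{e:rigid}, only chains $[Y_0,\dots,Y_n]$ with $X_0\subseteq Y_0$ occur on the right-hand side, so $\bar\sigma$ is an endomorphism of the inverse system. Thus $d\bar K_n$ is isomorphic to a direct summand of $\bar K_n$, contradicting Mitchell's theorem.
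\end{proof}

\begin{thm}\label{t:Sp} Let $\lambda$ be an infinite regular cardinal. In the stable homotopy category:
\begin{enumerate}
\item $\ARM_\lambda$ holds if and only if $\lambda=\aleph_0$.
\item $\ARO_\lambda$ holds if and only if $\lambda=\aleph_0$ or $\lambda=\aleph_1=2^{\aleph_0}$.
\end{enumerate}
\end{thm}

\begin{proof} The if parts are known: the case $\lambda=\aleph_0$ is the theorem of Adams, \cite{A}, and $\ARO_{\aleph_1}$ under the continuum hypothesis is proved in \cite{MR}. The only-if parts follow from Lemma~\ref{l:obstr} together with Lemma~\ref{l:groups}, used with $n=1$ for (1) and with $n=2$ for (2).
\end{proof}

\end{document}
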